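\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ks}{\mathcal{K}^\infty_+}
\newcommand{\D}{{\rm d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\numberwithin{equation}{section}

\title{Concurrent affine diameters of generic convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For large $n$, a generic smooth convex body in $\R^n$ has a point lying on at least $e^{\sqrt n/35}$ affine diameters, and a point that is the centroid of that many hyperplane sections. In both problems, Gr\"unbaum's conjectured bound for arbitrary bodies is $n+1$. The diameters can be taken arbitrarily close to each other, and with this requirement the order $\sqrt n$ of the exponent is best possible.
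\end{abstract}

\maketitle

\section{Introduction}

A chord of a convex body $K\subset\R^n$ is called an {\em affine diameter} if $K$ has two different parallel supporting hyperplanes at its endpoints. For $z\in{\rm int}\,K$, let $N_a(K,z)$ be the number of affine diameters containing $z$, and put
$$ M_a(K):=\sup_{z\in{\rm int}\,K}N_a(K,z).$$
Kosi\'nski \cite{Kos58} showed that $M_a(K)\ge3$ for $n\ge 2$, and Gr\"unbaum \cite{Gru63} conjectured that $M_a(K)\ge n+1$. The survey by Soltan \cite{Sol05} and the paper by Guo and Toth \cite{GT18} describe the history and partial results. B\'ar\'any, Hug and Schneider \cite{BHS16} computed the mean value of $N_a(P,\cdot)$ for a polytope $P$ such that $P$ and $-P$ are in general relative position. It exceeds $n$, so these polytopes satisfy the conjecture. They also showed that the mean value can be arbitrarily close to $n$.

We study $M_a$ on the space $\Ks$ of convex bodies in $\R^n$ with $C^\infty$ boundary and positive Gauss curvature, equipped with the $C^\infty$ topology of support functions. The choice of topology matters. In the Hausdorff metric, most convex bodies satisfy $M_a(K)=\infty$, by a theorem of B\'ar\'any and Zamfirescu \cite{BZ90}. In $\Ks$, by contrast, $M_a$ is finite on an open dense set (Theorem \ref{Thm3}). This leads to the following question.

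\vspace{3mm}

\noindent{\bf Question.} Are there nonempty open subsets of $\Ks$ on which $M_a$ is bounded by a linear, or at least by a polynomial, function of $n$?

\vspace{3mm}

The answer is negative, even if only nearby diameters are counted. Let $L_a(K)$ be the supremum of all $N$ with the following property: for every $\varepsilon>0$, some interior point of $K$ lies on $N$ affine diameters, any two of which form an angle less than $\varepsilon$. Clearly, $L_a(K)\le M_a(K)$.

\begin{Theorem}\label{Thm1}
If $n$ is sufficiently large, then
\begin{equation}\label{T1}
M_a(K)\ge L_a(K)\ge e^{\sqrt n/35}
\end{equation}
for all $K$ in an open dense subset of $\Ks$. Every body in $\Ks$ is a limit of bodies from this subset with the same difference body.
\end{Theorem}

The affine diameters of a body of constant width are its normal chords. Hence, a generic smooth body of constant width has an interior point on at least $e^{\sqrt n/35}$ normals. For comparison, the concurrent normals problem asks for $2n$ normals; see Pardon \cite{Par12}.

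Gr\"unbaum \cite{Gru61} also asked whether every convex body has a point that is the centroid of $n+1$ hyperplane sections. For $n\ge3$, Pat\'akov\'a, Tancer and Wagner \cite{PTW22} obtained four sections, and Jiao and Zhu \cite{JZ26} obtained five. In special dimensions, larger numbers follow from work of Karasev \cite{Kar10} on multiple points of continuous maps; the multiplicities found there are at most linear in the dimension.

\begin{Theorem}\label{Thm2}
If $n$ is sufficiently large, then every $K$ in an open dense subset of $\Ks$ has an interior point that is the centroid of at least $e^{\sqrt n/35}$ hyperplane sections of $K$.
\end{Theorem}

Our last result shows, together with Theorem \ref{Thm1}, that $\log L_a(K)$ has the exact order $\sqrt n$ for generic $K$.

\begin{Theorem}\label{Thm3}
If $n$ is sufficiently large, then $L_a(K)\le e^{\sqrt n}$ and $M_a(K)<\infty$ for all $K$ in an open dense subset of $\Ks$.
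\end{Theorem}

These theorems concern generic bodies. They do not decide Gr\"unbaum's conjectures for all convex bodies, and we do not know whether (\ref{T1}) can fail on the exceptional set. Nor do we know whether $M_a$, like $L_a$, is at most $e^{O(\sqrt n)}$ on some open set. The constant $1/35$ has not been optimized.

The lower bounds rest on two facts. First, every $K\in\Ks$ has two opposite boundary points at which the reverse Weingarten maps agree on a subspace of dimension about $\sqrt{n/2}$ (Section \ref{odd}). Second, every nonsingular real cubic form in $r$ variables acquires exponentially many real critical points when suitable terms of lower degree are added (Section \ref{cubic}). For a generic body, these terms are supplied by moving the point $z$.

The use of characteristic classes to force singularities, and of singularities to produce multiple points, is classical; see \cite[Section 2]{Kar10}. For complex systems of equations, Pukhlikov \cite{Puk12} showed that the largest multiplicity occurring in codimension $n$ is exponential in $\sqrt n$. Here the solutions have to be real, the equations are gradient systems, and the singularity has to be unavoidable.

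\section{Preliminaries}\label{prel}

We use the standard scalar product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. The unit sphere of $\R^n$ is $\Sn$, the unit ball of $\R^r$ has volume $\kappa_r$, and $\Hc^r$ is Hausdorff measure. For facts on convex bodies, see \cite{Sch14}. We put $m:=n-1$ and write points of $\R^n=\R\times\R^m$ as $z=(z_0,z')$.

Let $K\in\Ks$ have support function $h$, and let
$$ g(u):=\tfrac12\big(h(u)-h(-u)\big),\qquad w(u):=\tfrac12\big(h(u)+h(-u)\big).$$
The affine diameters of $K$ are the segments
$$ [\nabla h(u),\nabla h(-u)]=\{\nabla g(u)+t\nabla w(u):|t|\le1\},\qquad u\in\Sn.$$
The midpoint $\nabla g(u)$ is interior to $K$. Since $w$ is the support function of a centrally symmetric body in $\Ks$, the direction of the diameter depends homeomorphically on the pair $\pm u$.

By Euler's relation, $z$ lies on the line $\nabla g(u)+\R\nabla w(u)$ if and only if $u$ is a critical point of the $0$-homogeneous function $(g-\langle z,\cdot\rangle)/w$. Put $G(y):=g(1,y)$ and $W(y):=w(1,y)$ for $y\in\R^m$. Thus, for $z\in K$, the affine diameters through $z$ that belong to vectors $u=(1,y)$ correspond bijectively to the critical points of
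\begin{equation}\label{fz}
f_z(y):=\frac{G(y)-z_0-\langle z',y\rangle}{W(y)}.
\end{equation}

A cubic form $C$ in $r$ variables is {\em nonsingular} if $\nabla C$ has no zero in $\C^r\setminus\{0\}$. This is a Zariski open condition, satisfied by $x_1^3+\dots+x_r^3$.

For large $n$, let $r_n$ be the largest integer $r$ with
\begin{equation}\label{rn}
(r+1)^2+(r+1)\log_2(2n)\le\lfloor(n-1)/2\rfloor,
\end{equation}
and for $r\ge2$ let
$$ \beta(r):=\frac1{8r^2}\left(\frac{32}{25}\right)^{r/6}.$$
Since $r_n\sim\sqrt{n/2}$ and $\log(32/25)/(6\sqrt2)>0.029>1/35$, we have
\begin{equation}\label{beta}
\beta(r_n)\ge e^{\sqrt n/35}\qquad\text{for all sufficiently large }n.
\end{equation}

\section{Odd families of matrices}\label{odd}

Adams, Lax and Phillips \cite{ALP65} used the solution of the vector field problem to decide when a linear family of matrices must contain a singular one. We need a large kernel, and we obtain it from a $K$-theoretic Euler class, in the manner of the Thom--Porteous formula.

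\begin{Proposition}\label{P3}
Let $A$ be a continuous map from $\Sn$ to the real $n\times n$ matrices with $A(-u)=-A(u)$. Then $\dim\ker A(u)\ge r_n+1$ for some $u\in\Sn$.
\end{Proposition}

\begin{proof}
Put $s:=r_n+1$ and $q:=\lfloor(n-1)/2\rfloor$. On $Y:=\R P^{n-1}\times(\C P^{n-1})^s$, let $L$ be the complexified tautological line bundle of the first factor, and let $S_1,\dots,S_s$ be the tautological line bundles of the others. By \cite[Theorem 7.3]{Ada62} and the projective bundle theorem \cite[Section 2.7]{Ati67},
$$ K^0(Y)=\Z[L,x_1,\dots,x_s]\big/\big(L^2-1,\ 2^q(L-1),\ x_1^n,\dots,x_s^n\big),\qquad x_i:=S_i-1.$$
The bundle
$$ \bigoplus_i{\rm Hom}(S_i,L\otimes\C^n)\oplus\bigoplus_{i<j}{\rm Hom}(S_i,S_j)$$
has a section given by the maps $v\mapsto u\otimes A(u)v$, which are well defined because $A$ is odd, and by the orthogonal projections $S_i\to S_j$. A zero of this section yields $s$ mutually orthogonal lines in the complexified kernel of some $A(u)$.

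Suppose that there is no zero. Then the alternating sum of the exterior powers of the dual bundle vanishes in $K^0(Y)$, that is,
$$ \prod_i(1-LS_i)^n\prod_{i<j}(1-S_iS_j^{-1})=0.$$
We multiply by the units $S_j$, substitute $L=-1$ and reduce modulo $2^{q+1}$. It follows that, in the integer polynomial
$$ \prod_i(2+x_i)^n\prod_{i<j}(x_j-x_i)=\det\big(x_i^{j-1}(2+x_i)^n\big)_{i,j=1}^s,$$
the coefficient of $x_1^{n-1}x_2^{n-2}\cdots x_s^{n-s}$ is divisible by $2^{q+1}$. This coefficient equals
$$ \det\left(2^{i+j-1}\binom n{i+j-1}\right)_{i,j=1}^s=\pm2^{s^2}\det\left(\binom n{s-i+j}\right)_{i,j=1}^s.$$
By the dual Jacobi--Trudi identity and the hook-content formula for the $s\times s$ square \cite[Section I.3]{Mac95}, the last determinant is
$$ \prod_{i,j=1}^s\frac{n+j-i}{i+j-1}=\prod_{i=1}^s\binom{n+s-i}{s}\Big/\binom{s+i-1}{s}.$$
A prime power dividing a nonzero binomial coefficient $\binom ab$ is at most $a$. Hence, the exponent of $2$ in our coefficient is at most $s^2+s\log_2(2n)$. By (\ref{rn}) this is at most $q$, a contradiction.
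\end{proof}

Let $g$ be any smooth, odd, $1$-homogeneous function on $\R^n\setminus\{0\}$. Its Hessian is odd and satisfies ${\rm D}^2g(u)u=0$. Proposition \ref{P3} therefore gives orthonormal coordinates in which $G(y)=g(1,y)$ satisfies
\begin{equation}\label{ker}
\dim\ker{\rm D}^2G(0)\ge r_n.
\end{equation}

\section{Real critical points of cubic polynomials}\label{cubic}

In this section, $C$ is a nonsingular cubic form on $\R^r$, $r\ge2$. Let $M$ be the largest number of nondegenerate real critical points of $C+Q$, where $Q$ ranges over the real polynomials of degree at most two. By B\'ezout's theorem, $M\le2^r$.

\begin{Proposition}\label{P4}
We have $M\ge\beta(r)$.
\end{Proposition}

Write $c_{ijl}:=\partial_i\partial_j\partial_lC$ and $H(x):={\rm D}^2C(x)=\sum_ix_iH_i$. The number $M$ is not affected by an invertible linear substitution or by multiplying $C$ by a positive constant. We use this to pass to a form of minimal norm, as in Kempf and Ness \cite{KN79}.

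\begin{Lemma}\label{L4.2}
After such a change of $C$, we have $\sum_iH_i^2=\frac12I$.
\end{Lemma}

\begin{proof}
The norm $(\sum c_{ijl}^2)^{1/2}$ is invariant under orthogonal substitutions. We show that it attains a minimum on the ${\rm SL}(r,\R)$-orbit of $C$. A minimizing sequence can be taken in the form $C\circ(k_\nu d_\nu)$, where the $k_\nu$ are orthogonal and converge, without loss of generality to $I$, and
$$ d_\nu={\rm diag}(e^{a_1},\dots,e^{a_r}),\qquad a_1\ge\dots\ge a_r,\qquad a_1+\dots+a_r=0,$$
with $a_i=a_i(\nu)$. Let $1\le s\le r$. Fewer than $s$ quadratic forms have a common zero in $\C^s\setminus\{0\}$, so at least $s$ partial derivatives of $C$ do not vanish identically on $\C^s\times\{0\}$. Thus $c_{ijl}\ne0$ for some $i,j\le s$ and $l\le r+1-s$. As the norms are bounded, $b_s:=2a_s+a_{r+1-s}\le a_i+a_j+a_l$ is bounded from above, uniformly in $\nu$. The $b_s$ have sum zero, hence they are bounded, and so are the numbers $a_s=(2b_s-b_{r+1-s})/3$. Therefore, the minimum is attained.

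At a minimum, differentiation shows that the symmetric matrix $\sum_iH_i^2$ is orthogonal to all symmetric matrices of trace zero. So it is a positive multiple of $I$, and it remains to rescale $C$.
\end{proof}

The graph $\Gamma:=\{x+{\rm i}\nabla C(x):x\in\R^r\}$ is a Lagrangian submanifold of $\C^r$. We bound its volume by averaging over the unitary group. Crofton arguments of this kind are familiar for Lagrangian submanifolds of $\C P^r$; see Oh \cite{Oh90}.

\begin{Lemma}\label{L4.3}
Every ball $B\subset\C^r$ of radius $R$ satisfies $\Hc^r(\Gamma\cap B)\le8r^2M\kappa_rR^r$.
\end{Lemma}

\begin{proof}
Let $\zeta_0$ be the centre of $B$. Let $U=U_1+{\rm i}U_2$ be a Haar distributed unitary matrix, and define $\pi_U:\Gamma\to\R^r$ by $\pi_U(\zeta):=\im(U(\zeta-\zeta_0))$. Almost surely $U_1$ is invertible, and then $U_1^{-1}U_2$ is symmetric. Since
$$ U_1^{-1}\pi_U(x+{\rm i}\nabla C(x))=\nabla C(x)+U_1^{-1}U_2x+{\rm const},$$
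each fibre of $\pi_U$ contains at most $M$ regular points. Let $J_U$ be the absolute Jacobian of $\pi_U$, and put $\varepsilon:=r^{-1/2}$. The area formula gives
\begin{equation}\label{area}
\int_\Gamma\E\big[J_U(\zeta)\I\{\|\pi_U(\zeta)\|\le\varepsilon R\}\big]\,\Hc^r(\D\zeta)\le M\kappa_r\varepsilon^rR^r.
\end{equation}
It suffices to show that the integrand is at least $\varepsilon^r/(8r^2)$ at each $\zeta\in\Gamma\cap B$, $\zeta\neq\zeta_0$.

With $H=H({\rm Re}\,\zeta)$, the columns of the unitary matrix $V:=(I+{\rm i}H)(I+H^2)^{-1/2}$ form an orthonormal basis of the tangent space of $\Gamma$ at $\zeta$. The matrix $Z:=UV$ is Haar distributed, and
$$ J_U(\zeta)=|\det\im Z|=2^{-r}|\det(I-Z^\top Z)|.$$
Put $\omega:=V^{-1}(\zeta-\zeta_0)/\|\zeta-\zeta_0\|$ and $\eta:=Z\omega=a+{\rm i}b$. Then $\eta$ is uniform on the unit sphere of $\C^r$, and $\|b\|\le\varepsilon$ implies $\|\pi_U(\zeta)\|\le\varepsilon R$.

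For $\alpha\in\C$, let $Z_\alpha:=Z(\omega\omega^*+\alpha(I-\omega\omega^*))$. If $|\alpha|=1$, then $Z_\alpha$ is Haar distributed and $Z_\alpha\omega=\eta$. The function $\det(I-Z_\alpha^\top Z_\alpha)$ is a polynomial in $\alpha$. The mean of its modulus over the unit circle is therefore at least its modulus at $0$, which is
$$ \big|1-(\eta^\top\eta)\overline{(\omega^\top\omega)}\big|\ge1-|\eta^\top\eta|\ge2\big(\|a\|^2\|b\|^2-\langle a,b\rangle^2\big).$$
Here we used $|\eta^\top\eta|^2=1-4(\|a\|^2\|b\|^2-\langle a,b\rangle^2)$. Given $t:=\|b\|^2$, the right-hand side has expectation $2(1-1/r)t(1-t)\ge t(1-t)$. The density of $t$ is $(t(1-t))^{r/2-1}$ divided by its integral over $[0,1]$, and this integral is at most $2^{2-r}$. Since $(1-1/r)^{r/2}\ge1/2$, the integrand in (\ref{area}) is at least
$$ \frac14\int_0^{1/r}(t(1-t))^{r/2}\,\D t\ge\frac18\cdot\frac{\varepsilon^{r+2}}{r/2+1}\ge\frac{\varepsilon^r}{8r^2},$$
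as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P4}]
Normalize $C$ as in Lemma \ref{L4.2}. Let $x$ be a standard Gaussian vector in $\R^r$, and put $\zeta:=x+{\rm i}\nabla C(x)$ and $\zeta_0:=\E\zeta$. The variable $\partial_iC(x)=\frac12\langle H_ix,x\rangle$ has variance $\frac12\tr H_i^2$, hence
$$ \E\|\zeta-\zeta_0\|^2=\sigma^2r,\qquad\sigma^2:=5/4.$$
Integrating Lemma \ref{L4.3} over the radius, we get
\begin{equation}\label{up}
\int_\Gamma e^{-\|\xi-\zeta_0\|^2/(2\sigma^2)}\,\Hc^r(\D\xi)\le8r^2M(2\pi\sigma^2)^{r/2}.
\end{equation}
With $H=H(x)$, the left-hand side equals
$$ (2\pi)^{r/2}\,\E\exp\left(\frac12\log\det(I+H^2)+\frac{\|x\|^2}2-\frac{\|\zeta-\zeta_0\|^2}{2\sigma^2}\right).$$
By Jensen's inequality, (\ref{up}) thus implies
\begin{equation}\label{jen}
8r^2M\,(5/4)^{r/2}\ge\exp\left(\tfrac12\,\E\log\det(I+H^2)\right).
\end{equation}
We have $\E\tr H^2=r/2$ and, since $\tr\big((H_iH_j)^2\big)\le\tr(H_i^2H_j^2)$,
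$$ \E\tr H^4=\sum_{i,j}\Big(2\tr(H_i^2H_j^2)+\tr\big((H_iH_j)^2\big)\Big)\le\frac{3r}4.$$
The function $\varphi(t):=t^{-1}\log(1+t)=\int_0^1(1+st)^{-1}\D s$ is convex and decreasing. Let $\lambda_1,\dots,\lambda_r$ be the eigenvalues of $H$. Jensen's inequality with the weights $\lambda_k^2$ gives
$$ \E\log\det(I+H^2)=\E\sum_k\lambda_k^2\varphi(\lambda_k^2)\ge\frac r2\,\varphi\Big(\frac32\Big)=\frac r3\log\frac52.$$
Now (\ref{jen}) yields $8r^2M\ge(5/2)^{r/6}(4/5)^{r/2}=(32/25)^{r/6}$.
\end{proof}

\section{Proof of Theorem \ref{Thm1}}

Let $n$ be large and $r:=r_n$. Let $G$ be a smooth function on $\R^m$. We call $y_0$ a {\em splitting point} of $G$ if the following conditions hold.
\begin{enumerate}
\item[(a)] The kernel $X$ of ${\rm D}^2G(y_0)$ has dimension $r$.
\item[(b)] Every symmetric bilinear form on $X$ is the restriction of ${\rm D}^3G(y_0)(p,\cdot,\cdot)$ for some $p\in\R^m$.
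\item[(c)] The cubic form $\xi\mapsto{\rm D}^3G(y_0)(\xi,\xi,\xi)$ on $X$ is nonsingular.
\end{enumerate}

\begin{Lemma}\label{L5.1}
{\rm (i)} If $\dim\ker{\rm D}^2G(0)\ge r$, then an arbitrarily small change of ${\rm D}^2G(0)$ and ${\rm D}^3G(0)$ makes $0$ a splitting point.

{\rm (ii)} If $y_0$ is a splitting point of $G$, then every smooth function that is sufficiently $C^3$-close to $G$ near $y_0$ has a splitting point.
\end{Lemma}

\begin{proof}
(i) Choose an $r$-dimensional subspace $X$ of the kernel. Adding a small multiple of the orthogonal projection onto $X^\perp$ to the Hessian, we achieve (a). Conditions (b) and (c) are Zariski open conditions on the third derivative. Each can be satisfied, the first because $\dim X^\perp\ge r(r+1)/2$ by (\ref{rn}). So both hold on a dense set.

(ii) The symmetric matrices of corank $r$ form a manifold, whose tangent space at ${\rm D}^2G(y_0)$ consists of the forms vanishing on $X\times X$. By (b), the map ${\rm D}^2G$ is transversal to this manifold at $y_0$. Hence, a nearby function satisfies (a) at a nearby point, with a nearby kernel. Conditions (b) and (c) persist, since they are open.
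\end{proof}

\begin{Lemma}\label{L5.2}
Let $y_0$ be a splitting point of $G$, and let $\bar z\in\R^n$ be such that $\bar z_0+\langle\bar z',\cdot\rangle$ is the first Taylor polynomial of $G$ at $y_0$. Let $U$ be smooth and positive near $(y_0,\bar z)$. Then there are points $z$ arbitrarily close to $\bar z$ for which
$$ F_z(y):=\big(G(y)-z_0-\langle z',y\rangle\big)\,U(y,z)$$
has at least $\beta(r)$ critical points in any prescribed neighbourhood of $y_0$.
\end{Lemma}

\begin{proof}
After affine changes of $y$ and $z$, we may assume that $y_0=0$, $\bar z=0$ and
$$ G(y)=\tfrac12\langle Ay,y\rangle+T(y)+O(\|y\|^4),$$
where $\ker A=X$ and $T$ is a cubic form. For $p\in\R^m$ and $b\in X$, consider the polynomial
\begin{equation}\label{pol}
\xi\mapsto T(p+\xi)-\langle b,\xi\rangle,\qquad\xi\in X.
\end{equation}
Its cubic part is nonsingular by (c), and by (b) its quadratic and linear parts can be prescribed. By Proposition \ref{P4}, we can fix $p$ and $b$ so that it has at least $\beta(r)$ nondegenerate critical points. For small $\delta>0$, put
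$$ z_0=-\tfrac12\delta^2\langle Ap,p\rangle,\qquad z'=\delta Ap+\delta^2b,\qquad y=\delta(p+\xi)+\delta^2\eta,$$
where $\xi\in X$ and $\eta\in X^\perp$. Then
\begin{align*}
G(y)-z_0-\langle z',y\rangle&=O(\delta^3),\\
\nabla G(y)-z'&=\delta^2\big(A\eta+\nabla T(p+\xi)-b\big)+O(\delta^3),
\end{align*}
and therefore
\begin{equation}\label{lim}
\frac{\nabla F_z(y)}{\delta^2U(y,z)}=A\eta+\nabla T(p+\xi)-b+O(\delta).
\end{equation}
These estimates hold in the $C^1$ norm with respect to $(\xi,\eta)$, on every compact set.

The $X$-component of the limit map in (\ref{lim}) is the gradient of (\ref{pol}) and does not depend on $\eta$. Moreover, $A$ is invertible on $X^\perp$. So each nondegenerate critical point of (\ref{pol}) determines a nondegenerate zero of the limit map. These zeros persist for small $\delta$ and give distinct critical points of $F_z$, at distance $O(\delta)$ from $0$.
\end{proof}

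Now let $\mathcal G$ be the set of all $K\in\Ks$ for which the function $G$ of Section \ref{prel} has a splitting point, in suitable orthonormal coordinates. This set is open, by Lemma \ref{L5.1}(ii). For $K\in\mathcal G$, we apply Lemma \ref{L5.2} with $U=1/W$, so that $F_z$ is the function (\ref{fz}). The point $\bar z=\nabla g(1,y_0)$ is interior to $K$. Hence $L_a(K)\ge\beta(r_n)$, and (\ref{T1}) follows from (\ref{beta}).

Finally, let $K\in\Ks$ be arbitrary, and choose coordinates in which (\ref{ker}) holds. If $c$ is a small cubic form on $\R^n$, then $h(u)+c(u)/\|u\|^2$ is the support function of a body in $\Ks$ with the same difference body as $K$. The function $G$ changes by $c(1,y)/(1+\|y\|^2)$, and $c$ corresponds linearly and bijectively to the third Taylor polynomial of this function at $0$. By Lemma \ref{L5.1}(i), there are arbitrarily small $c$ for which the new body belongs to $\mathcal G$.
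\qed

\section{Proof of Theorem \ref{Thm2}}

For $K\in\Ks$ and $u\ne0$, we now let $g(u)$ be the number for which the hyperplane $\{x:\langle x,u\rangle=g(u)\}$ bisects the volume of $K$. The function $g$ is odd and $1$-homogeneous. Put $G(y):=g(1,y)$ and
$$ V(y,s):={\rm vol}\{x\in K:x_0+\langle x',y\rangle\le s\}-\tfrac12{\rm vol}\,K.$$
A hyperplane meeting ${\rm int}\,K$ is transversal to the boundary of $K$. On the set of these hyperplanes, $V$ is therefore smooth, and
$$ \partial_sV=\int_S\D x'>0,\qquad\nabla_yV=-\int_Sx'\,\D x',$$
where $S$ is the projection of the section to $\R^m$. By the implicit function theorem, $g$ is smooth, depends continuously on $K\in\Ks$, and varies smoothly in smooth families of bodies.

The same formulas give Dupin's classical observation: $z\in{\rm int}\,K$ is the centroid of the section through $z$ with normal vector $(1,y)$ if and only if $y$ is a critical point of $y\mapsto V(y,z_0+\langle z',y\rangle)$. In particular, $\nabla g(1,y)$ is the centroid of the bisecting section, and so it is an interior point. Further, $V(y,s)$ is the product of $s-G(y)$ and a smooth positive function. If $G$ has a splitting point, Lemma \ref{L5.2} thus gives an interior point that is the centroid of at least $\beta(r_n)$ sections. The bodies for which this is the case in suitable coordinates form an open set, by Lemma \ref{L5.1}(ii).

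To prove density, let $K\in\Ks$. We choose coordinates with (\ref{ker}) and place the origin at the centroid of the bisecting section with normal vector $(1,0)$. The translation leaves ${\rm D}^2G$ unchanged and gives $G(y)=O(\|y\|^2)$. Let $\rho$ be the radial function of $K$. We replace $\rho^n$ by $\rho^n+n\phi$, where $\phi\in C^\infty(\Sn)$ is small. The first variation of $G$ in the direction $\phi$ is
\begin{equation}\label{var}
\dot G(y)=\frac{-1}{\partial_sV(y,G(y))}\int_{\Sn}\Big(\I\{\rho(\theta)\langle\theta,(1,y)\rangle\le G(y)\}-\tfrac12\Big)\phi(\theta)\,\D\theta.
\end{equation}
Near the equator $\theta_0=0$, write $\theta=(\tau,\omega)/\sqrt{1+\tau^2}$ with $\omega\in\mathbb S^{m-1}$. For small $y$, the region in (\ref{var}) is bounded by a hypersurface $\tau=-\langle y,\omega\rangle+O(\|y\|^2)$.

Let $j\in\{2,3\}$ and $\psi\in C^\infty(\mathbb S^{m-1})$. Choose $\phi$ with $\phi\,\D\theta=\tau^{j-1}\psi(\omega)\,\D\tau\,\D\omega$ near the equator and with equal integrals over the two hemispheres. Then the integral in (\ref{var}) is
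$$ \frac{(-1)^j}j\int_{\mathbb S^{m-1}}\langle y,\omega\rangle^j\psi(\omega)\,\D\omega+O(\|y\|^{j+1}).$$
Every form of degree $j$ occurs as the leading term, since the $j$th powers of linear forms span the forms of degree $j$. Consequently, on a suitable finite-dimensional space of functions $\phi$, the map $\phi\mapsto({\rm D}^2G(0),{\rm D}^3G(0))$ is a submersion at $\phi=0$. By Lemma \ref{L5.1}(i), arbitrarily small $\phi$ produce a splitting point. In view of (\ref{beta}), this completes the proof.
\qed

\section{On the order of the exponent}

It remains to prove Theorem \ref{Thm3}. The required estimate is a version for gradient systems of the multiplicity bounds in \cite{Puk12}; we give a direct proof.

For a power series $f$ with a critical point at $0$, let $\mu(f):=\dim\C[[y]]/(\partial_1f,\dots,\partial_mf)$ be its Milnor number. For a smooth real function, we use its Taylor series. We need the following standard facts; see \cite[Sections 5 and 12]{AGV85} and \cite[Chapter VII, Section 2]{GG73}.

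An ideal with given generators has codimension greater than $M$ if and only if their $M$-jets satisfy certain polynomial equations. An isolated critical point of a polynomial of degree at most $d$ in $j$ variables has $\mu\le(d-1)^j$. If the Hessian of $f$ has corank $k$ and the cubic part of $f$ is nonsingular on its kernel, then $\mu(f)=2^k$. Finally, in a smooth family of real functions, a critical point with Milnor number $\mu<\infty$ splits into at most $\mu$ critical points.

Let $\Pi(k,d)$ be the space of complex polynomials in $k$ variables whose monomials have degrees between $3$ and $d$.

\begin{Lemma}\label{L7.1}
Let $1\le j\le k$. The polynomials in $\Pi(k,d)$ whose critical set has dimension at least $j$ at $0$ form a set of codimension at least $\dim\Pi(j,d)$.
\end{Lemma}

\begin{proof}
For such a polynomial $P$, the set $\{P=0,\,\nabla P=0\}$ projects dominantly to the space of some $j$ of the variables. We fix these variables $x$, call the others $v$, and write $P=P_0(x,v)+p(x)$ with $P_0(x,0)=0$. Consider the pairs $(x,c)$ where $c$ is a critical value of $P_0(x,\cdot)$; for $j=k$ this means $c=0$. They form a constructible set with finite fibres over $\C^j$. Its closure has dimension at most $j$ and contains the graph of $-p$. So only finitely many $p\in\Pi(j,d)$ are possible for a given $P_0$.
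\end{proof}

Let $j$ be the least positive integer with $\binom{j+2}3>n$, and put
$$ d:=2^{\lfloor\sqrt{2n}\rfloor},\qquad M:=d(n+2)^j.$$
Since $j=O(n^{1/3})$ and $\sqrt2\log2<1$, we have $j<m$ and $M\le e^{\sqrt n}$ for large $n$. Let $\mathcal J$ be the space of complex polynomials in $m$ variables whose monomials have degrees between $2$ and $M+1$.

\begin{Lemma}\label{L7.2}
The algebraic set $\Sigma:=\{f\in\mathcal J:\mu(f)>M\}$ has codimension greater than $n$.
\end{Lemma}

\begin{proof}
Let $X$ be the kernel of the Hessian of $f$ at $0$, and let $k:=\dim X$. Corank $k$ has codimension $k(k+1)/2$, so we may discard all $f$ with $k>\sqrt{2n}$. By Lemma \ref{L7.1} and the choice of $j$, we may also discard those $f$ whose cubic part, restricted to $X$, has a critical set of dimension at least $j$.

For each remaining $f$, there is a subspace $E\subset\C^m$ of codimension $j$ with $\mu(f|_E)\le d$. Indeed, if $k\le j$, we can choose $E$ so that the Hessian is nondegenerate on it. If $k>j$, then by Bertini's theorem the cubic part is nonsingular on a general subspace $X'\subset X$ of codimension $j$. For the sum $E$ of $X'$ and a complement of $X$, we then have $\mu(f|_E)=2^{k-j}$.

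It therefore suffices to consider $\Sigma$ within a Zariski open set $\{\mu(f|_E)\le d\}$. Choose linear coordinates $(x,v)$, $x\in\C^j$, with $E=\{x=0\}$. The open set is a union of cosets of the space $\Pi:=\Pi(j,n+3)$ of polynomials in $x$. Fix one of its elements $f$. By the preparation theorem, the ring $R:=\C[[x,v]]/(\nabla_vf)$ is generated by at most $d$ elements as a module over $\C[[x]]$. The set
$$ Z:=\big\{(\lambda,p)\in\C\times\Pi:\dim R/(\lambda\nabla_xf+\nabla p)>M\big\}$$
is an algebraic cone. If $0$ is an isolated critical point of $p$, then $\dim R/(\nabla p)\le d\mu(p)\le M$. By Lemma \ref{L7.1}, the slice $\lambda=0$ of $Z$ thus has codimension at least $\dim\Pi(1,n+3)=n+1$ in $\Pi$. As $Z$ is a cone, the dimension of its slice $\lambda=1$ is no larger. That slice is $\{p\in\Pi:f+p\in\Sigma\}$, and the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm3}]
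We return to the notation of Section \ref{prel}. Let $\mathcal G'$ be the set of $K\in\Ks$ such that, for every $z\in K$, all critical points of $(g-\langle z,\cdot\rangle)/w$ on $\Sn$ have Milnor number at most $M$. The pairs consisting of a point $z$ and such a critical point $u$ are parametrized by $z=\nabla g(u)+t\nabla w(u)$, with $(u,t)$ in the compact set $\Sn\times[-1,1]$. Since $\Sigma$ is closed, $\mathcal G'$ is open.

For density, add $c(u)/\|u\|^{2M}$ to the support function, where $c$ is a small form of degree $2M+1$. We work in one of the $n$ coordinate charts $u=(1,y)$. To $(c,y,t)$ we assign the Taylor polynomial of order $M+1$ at $y$, without its constant term, of the corresponding function (\ref{fz}). Because the jet of order $M+1$ of the perturbation at $y$ is arbitrary, this is a submersion to the real points of $\mathcal J$. By Lemma \ref{L7.2}, the preimage of $\Sigma$ is a finite union of manifolds of codimension greater than $n$. The pair $(y,t)$ has only $n$ coordinates, so the projection of this preimage to the space of forms $c$ has measure zero. Hence $\mathcal G'$ is dense.

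Let $K\in\mathcal G'$. By the last of the facts listed above and by compactness, there is an $\varepsilon>0$ such that no point of $K$ lies on more than $M$ affine diameters with mutual angles less than $\varepsilon$. This gives $L_a(K)\le M\le e^{\sqrt n}$. Covering the space of directions by finitely many sets of diameter less than $\varepsilon$, we also obtain $M_a(K)<\infty$.
\end{proof}

\end{document}
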